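\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\F}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\vp}{\varphi}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{Optimal rates of deconvolution from repeated measurements\\ with unknown noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Kotlarski's model, a random variable is observed through several noisy measurements, and the noise distributions are unknown and need not be symmetric. For ordinary smooth noise, we find the minimax rates of estimation of the target density and of the density of the least smooth noise. The target belongs either to a Sobolev ball or to the class of Li and Vuong, for which we treat both the $L_2$-loss and the uniform loss. The bounds match up to constants, apart from a logarithmic gap at one critical value of the smoothness. If the target is smooth enough, the rate is the same as for known noise. Otherwise a polynomial loss is unavoidable. The lower bounds transfer a convolution factor from the signal to the noise. The upper bounds are attained by a new estimator and need only second moments.
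\end{abstract}

\section{Introduction}

The subject of this paper is density deconvolution when the noise distribution has to be learned from repeated measurements. Our aim is to determine what the ignorance of this distribution costs in a minimax sense.

Fix an integer $m\ge2$. We observe $n$ independent copies of the vector $(Y_1,\dots,Y_m)$, where
\begin{equation}\label{model}
Y_k=X+\xi_k,\qquad k=1,\dots,m.
\end{equation}
The variables $X,\xi_1,\dots,\xi_m$ are independent and $\E\xi_k=0$. Their densities $f,f_1,\dots,f_m$ are all unknown. This is the basic model for measurement error and for random effects in panel data.

Write $\vp_Z(t)=\E e^{itZ}$ and $\jp t=(1+t^2)^{1/2}$, and fix $L\ge1$. Among the distributions with $\E Z^2\le L$, we define the classes $\cO_\beta$ for $\beta\ge1$ and $\cS_\alpha$ for $\alpha>0$ by
\[
\cO_\beta:\quad L^{-1}\jp t^{-\beta}\le|\vp_Z(t)|\le L\jp t^{-\beta}\ \text{ for all }t,
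\qquad\quad
\cS_\alpha:\quad \int\jp t^{2\alpha}|\vp_Z(t)|^2dt\le L .
\]
The noise is assumed to be ordinary smooth, that is, $f_k\in\cO_{\rho_k}$ with $1\le\rho_1\le\dots\le\rho_m$. We estimate $f$ in three settings, each with a smoothness index $s$:
\begin{itemize}
\item[(a)] $f\in\cS_\alpha$, loss $\|\cdot\|_2$, and $s=\alpha$;
\item[(b)] $f\in\cO_\beta$, loss $\|\cdot\|_2$, and $s=\beta-1/2$;
\item[(c)] $f\in\cO_\beta$ with $\beta>1$, loss $\|\cdot\|_\infty$, and $s=\beta-1$.
\end{itemize}
When the noise is known, the usual deconvolution rate (cf.\ \cite{Fan}) is
\[
v_n=n^{-s/(2s+2\rho_1+1)}\ \text{ in (a) and (b)},\qquad
v_n=(n/\log n)^{-s/(2s+2\rho_1+1)}\ \text{ in (c)}.
\]
Let $a\le b$ be the two smallest of the numbers $\beta,\rho_2,\dots,\rho_m$, where $\beta=\infty$ in setting (a). We assume throughout that $b>1$, which only excludes the case of three exponents equal to $1$. Our main result is that, for $b\ne3/2$, the minimax rate with unknown noise is
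\begin{equation}\label{rate}
v_n\vee n^{-s/\kappa},\qquad\text{where}\quad \kappa=2\rho_1+2a+\min(1,\,2b-2).
\end{equation}
For $b=3/2$ we prove this up to a logarithmic factor. Table~\ref{tab} spells out \eqref{rate} in the classical case of two measurements with equally smooth errors.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|c|c|}\hline
Target & Zone & Known noise & Unknown noise\\\hline
$\cS_\alpha$ & $\alpha\ge\rho$ & $2\alpha+2\rho+1$ & $2\alpha+2\rho+1$\\
 & $\alpha<\rho$ & $2\alpha+2\rho+1$ & $4\rho+1$\\\hline
$\cO_\beta$ & $\beta\ge\rho+1/2$ & $2\beta+2\rho$ & $2\beta+2\rho$\\
 & $\rho\le\beta<\rho+1/2$, \ $\beta>3/2$ & $2\beta+2\rho$ & $4\rho+1$\\
 & $\beta<\rho$, \ $\rho>3/2$ & $2\beta+2\rho$ & $2\beta+2\rho+1$\\
 & $1<\beta\vee\rho<3/2$ & $2\beta+2\rho$ & $2\beta+4\rho-2$\\\hline
\end{tabular}
\caption{The number $D$ in the $L_2$ rate $n^{-s/D}$, for $m=2$ and $\rho_1=\rho_2=\rho$.}\label{tab}
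\end{table}

We point out three consequences.
\begin{itemize}
\item Symmetry of the noise is not needed to reach the rate $v_n$. On Sobolev balls with $m=2$, this rate is attainable if and only if $\alpha\ge\rho_2$.
\item When $\rho_1=\dots=\rho_m=\rho$, knowing that the errors are identically distributed does not improve the rate. If moreover $\rho>3/2$, no fixed number of measurements gives a better rate than two.
\item A new regime appears when three of the variables have exponents below $3/2$. Kotlarski's formula uses the joint characteristic function near a single line. In this regime our estimator uses a two-dimensional set of frequencies.
\end{itemize}

Our starting point is an idea of Comminges, Collier, Ndaoud and Tsybakov \cite{CCNT}, developed for the sparse vector model. When the noise is only known to lie in a class, a convolution factor can be taken from the signal and given to the noise, with no change in the law of the data. Their factor is the law of a variable that vanishes with high probability. In model \eqref{model} an exact transfer is impossible, because the model is identifiable. Moving a probability distribution even alters the covariance of $Y_1$ and $Y_2$. We therefore move a \emph{signed} measure, made of one large atom and many small ones, whose Fourier transform has modulus one. The laws of all the $Y_k$ and of all the differences $Y_k-Y_l$ are then exactly preserved. The joint law changes only slightly, and the size of this change gives the exponent $\kappa$.

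The problem has a long history. Identifiability is due to Kotlarski \cite{Kot}. Li and Vuong \cite{LV} turned it into an estimator and obtained uniform rates on classes of the type $\cO_\beta$. Uniform rates under weaker conditions are in \cite{BR,KO}. The best $L_2$ bound known to us, and the closest earlier work, is that of Comte and Kappus \cite{CK}. In the notation of Table~\ref{tab}, they reach on $\cO_\beta$ the value $D=2\beta+2\rho+1+2\beta/p$, where $p$ is limited by moment conditions. The values in the last four rows of the table are strictly smaller. To our knowledge the minimax rate has remained open, including the question of whether a loss of this size is necessary. Symmetric errors, for which the phase of the noise is known, are studied by Delaigle, Hall and Meister \cite{DHM}. Estimation under much weaker assumptions on the noise is considered in \cite{Neu07,CGL}. We quote the results in this paragraph from memory, and none of them is used in the proofs.

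Several ingredients of our estimator have precedents. The noise can be identified through $Y_1-Y_2$ without a lower bound on $|\vp_X|$; see Evdokimov and White \cite{EW}. Multiplying ratios at neighbouring frequencies, and averaging over routes between two frequencies, are classical in speckle imaging \cite{KT,LWW}. Multiscale patching of local phases is used for group synchronization in \cite{AMMSS}. Our risk decomposition follows Neumann \cite{Neu97}. The estimators below depend on $L$ and on the exponents; we do not study adaptation to these parameters.

\medskip
\noindent{\bf Notation.} We write $\F g(t)=\int e^{itx}g(x)\,dx$, and $\|Z\|_{\mathbb L_2}=(\E|Z|^2)^{1/2}$ for a random variable $Z$. The norm of the setting at hand is $\|\cdot\|$. An unmarked $\sup$ is taken over $f$ in the class of that setting and over centered $f_k\in\cO_{\rho_k}$. Infima are over all estimators. We set $\bar n=n$ if $b\neq3/2$ and $\bar n=n\log n$ if $b=3/2$. Positive constants $c,C$ may change between occurrences and depend only on $m$, $L$ and the exponents. All statements hold for $n$ larger than such a constant.

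\section{Estimation of the noise distribution}\label{sec:noise}

We first estimate $\vp=\vp_{\xi_1}$. Attach to the variables $X,-\xi_2,\dots,-\xi_m$ the exponents $\beta,\rho_2,\dots,\rho_m$. Let $V$ and $U$ be two distinct variables from this list, with exponents $a$ and $b$ respectively. Then
\[
A=\xi_1+U,\qquad B=\xi_1+V
\]
are observed, since each of them is either $Y_1$ or a difference $Y_1-Y_k$. Their joint characteristic function is
\begin{equation}\label{psi}
\psi(u,v)=\E e^{i(uA+vB)}=\vp(u+v)\vp_U(u)\vp_V(v).
\end{equation}
Put $h_0=L^{-1/2}$. By the moment condition, $|\vp|$, $|\vp_U|$ and $|\vp_V|$ are at least $1/2$ on $[0,h_0]$. Set
\[
T_*=n^{1/\kappa},\qquad K_*=\lceil T_*/h_0\rceil .
\]
Fix $t\in(0,T_*]$, and let $K=\lceil t/h_0\rceil$ and $h=t/K$. Thus $h\le h_0\le1$, and $h\ge h_0/2$ when $K\ge2$. For integers $0\le j<l\le K$ define
\[
r(j,l)=\vp(lh)/\vp(jh),
\]
so that $\vp(t)=r(0,K)$. We call $d=l-j$ the \emph{lag}. If $\vp_U(dh)\ne0$, then \eqref{psi} gives
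\begin{equation}\label{step}
r(j,l)=r(0,d)\,\frac{\psi(dh,jh)}{\psi(dh,0)\,\psi(0,jh)} .
\end{equation}
The first step $r(0,1)=\vp(h)$ is given by Kotlarski's formula. With $\mu(u)=i\E(Ae^{iuB})$, we have $\mu(u)/\psi(0,u)=\vp'(u)/\vp(u)+i\E U$ and $\mu(0)=i\E U$. Hence
\[
\vp(h)=e^{\ell},\qquad \ell=\int_0^h\Big(\frac{\mu(u)}{\psi(0,u)}-\mu(0)\Big)du .
\]

\paragraph{Blocks.} The estimator has two integer parameters $\Lambda\ge2$ and $Q\ge8\Lambda$. If $b\ge3/2$, we take $\Lambda=2$ and $Q=\infty$. Let $J=\lfloor\log_\Lambda K_*\rfloor$. Choose disjoint blocks $I_0,\dots,I_J$ of observations, with $|I_0|=\lfloor n/4\rfloor$ and $|I_p|=\lfloor2^{p-J}n/8\rfloor$ for $p\ge1$. The blocks are nonempty for large $n$, because $2^J\le K_*\le Cn^{1/4}$. At least $n/2$ observations remain for Section~\ref{sec:target}. Let $\hat\psi_p$ be the empirical version of $\psi$ on $I_p$, let $\hat\mu$ be that of $\mu$ on $I_0$, and put
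\[
\hat\ell=\int_0^h\Big(\frac{\hat\mu(u)}{\hat\psi_0(0,u)}\one_{\{|\hat\psi_0(0,u)|\ge1/8\}}-\hat\mu(0)\Big)du .
\]

\paragraph{Clipping.} Suppose that an unknown $z\in\mathbb C$ satisfies $L^{-2}\le|z|/z_*\le L^2$ for a known $z_*>0$. To \emph{clip} an estimate $\tilde z$ of $z$ is to keep it if $(2L^2)^{-1}\le|\tilde z|/z_*\le2L^2$, and to replace it by $z_*$ otherwise. We use $z_*=(\jp{jh}/\jp{lh})^{\rho_1}$ for $r(j,l)$. When $b<3/2$, we also use $z_*=\jp u^{-\rho_1-b}$ for $\psi(u,0)$ and $z_*=\jp u^{-\rho_1-a}$ for $\psi(0,u)$. The clipped versions of $\hat\psi_0(u,0)$ and $\hat\psi_0(0,u)$ are denoted by $\bar\psi(u,0)$ and $\bar\psi(0,u)$.

\medskip
We now define estimators $\hat r(j,l)$ by induction on the lag.

\paragraph{Short lags.} If $d<Q$, then $\hat r(j,l)$ is the clipped version of
\begin{equation}\label{chain}
\tilde r(j,l)=\prod_{k=j}^{l-1}\frac{e^{\hat\ell}\,\hat\psi_0(h,kh)}{\hat\psi_0(h,0)\,\hat\psi_0(0,kh)},
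\end{equation}
with $\tilde r(j,l)=0$ if a denominator vanishes. For $b\ge3/2$ this is the whole definition.

\paragraph{Long lags.} If $d\ge Q$, let $W=\lfloor d/Q\rfloor$ and $p(d)=\lfloor\log_\Lambda d\rfloor$. Cut $[j,l]$ into $\Lambda$ consecutive pieces of length $\lfloor d/\Lambda\rfloor$ or $\lceil d/\Lambda\rceil$. For each piece $[j',l']$ put
\begin{equation}\label{long}
\check r(j',l')=\frac1{W^2}\sum_{x=j'+1}^{j'+W}\ \sum_{y=l'-W}^{l'-1}
\hat r(j',x)\,\frac{\hat r(0,y-x)\,\hat\psi_{p(d)}\big((y-x)h,xh\big)}{\bar\psi\big((y-x)h,0\big)\,\bar\psi(0,xh)}\,\hat r(y,l').
\end{equation}
Then $\hat r(j,l)$ is the clipped version of the product of the $\Lambda$ numbers $\check r(j',l')$. Since $Q\ge8\Lambda$, the lags in \eqref{long} satisfy
\begin{equation}\label{lags}
1\le x-j'\le d/Q,\qquad 1\le l'-y\le d/Q,\qquad 1\le y-x\le d/\Lambda ,
\end{equation}
so the induction is well founded.

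\medskip
Finally, set $\hat\vp(t)=\hat r(0,K)$ for $0<t\le T_*$ and $\hat\vp(t)=\jp t^{-\rho_1}$ for the other $t\ge0$. Extend it by $\hat\vp(-t)=\overline{\hat\vp(t)}$. Clipping ensures that
\begin{equation}\label{size}
(2L^2)^{-1}\jp t^{-\rho_1}\le|\hat\vp(t)|\le2L^2\jp t^{-\rho_1}.
\end{equation}

\begin{proposition}\label{prop:cf}
For every $\delta\in(0,1)$ one can choose $\Lambda$, $Q$ and $C_\delta$, independently of $n$, such that for all $t\in\R$,
\[
\sup\ \E\bigg(\Big|\frac{\hat\vp(t)}{\vp(t)}-1\Big|^2+\Big|\frac{\vp(t)}{\hat\vp(t)}-1\Big|^2\bigg)\le C_\delta\,\min\Big(1,\frac{\jp t^\kappa}{n}\Big)^{1-\delta}.
\]
\end{proposition}

In the theorems below, $\hat\vp$ is tuned with $\delta=1/(2D)$, where
\[
D=\max(\kappa,\ 2s+2\rho_1+1).
\]
By \eqref{size}, the estimator $\hat f_1=\F^{-1}\hat\vp$ is well defined in $L_2$. It is rate optimal.

\begin{theorem}\label{th:noise}
Let $f$ range over $\cS_\alpha$ or over $\cO_\beta$.
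\begin{itemize}
\item[(i)] We have $\sup\E\|\hat f_1-f_1\|_2^2\le Cn^{-(2\rho_1-1)/\kappa}$.
\item[(ii)] There is $L_0$, depending only on $m$ and the exponents, such that for $L\ge L_0$,
\[
\inf_{\tilde f}\,\sup\,\Prob\Big(\|\tilde f-f_1\|_2^2\ge c\,\bar n^{-(2\rho_1-1)/\kappa}\Big)\ge\frac14 .
\]
\end{itemize}
\end{theorem}

\section{Estimation of the target density}\label{sec:target}

Let $\hat\vp_Y$ be the empirical characteristic function of $Y_1$, computed from the observations outside $I_0,\dots,I_J$. Define
\begin{equation}\label{est}
\hat f(x)=\frac1{2\pi}\int_{-T}^Te^{-itx}\,\frac{\hat\vp_Y(t)}{\hat\vp(t)}\,dt,\qquad T=v_n^{-1/s}.
\end{equation}
The cutoff $T$ is the one that would be used with known noise.

\begin{theorem}\label{th:upper}
In each of the settings (a), (b) and (c),
\[
\sup\E\|\hat f-f\|\le C\big(v_n\vee n^{-s/\kappa}\big).
\]
In (a) and (b), the same bound holds for $(\E\|\hat f-f\|_2^2)^{1/2}$.
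\end{theorem}

The matching lower bound is as follows.

\begin{theorem}\label{th:lower}
There is $L_0$, depending only on $m$ and the exponents, such that for $L\ge L_0$ and in each of the settings (a), (b) and (c),
\[
\inf_{\tilde f}\,\sup\,\Prob\Big(\|\tilde f-f\|\ge c\big(v_n\vee\bar n^{-s/\kappa}\big)\Big)\ge\frac1{10}.
\]
If $\rho_1=\dots=\rho_m$, the bound remains true under the restriction $f_1=\dots=f_m$.
\end{theorem}

The term $n^{-s/\kappa}$ is due entirely to the ignorance of the noise, as the next statement shows. Its second part does not follow from lower bounds for a single measurement, since $m$ measurements carry more information.

\begin{proposition}[Known noise]\label{prop:known}\leavevmode
\begin{itemize}
\item[(i)] If $\hat\vp$ is replaced by $\vp$ in \eqref{est}, then $\sup\E\|\hat f-f\|\le Cv_n$.
\item[(ii)] Let $L\ge L_0$, and let $\alpha\ge1/2$ in setting (a). There are fixed centered $f_k\in\cO_{\rho_k}$ for which
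\[
\inf_{\tilde f}\,\sup_f\,\Prob\big(\|\tilde f-f\|\ge cv_n\big)\ge\frac1{10}.
\]
\end{itemize}
\end{proposition}

\section{Proofs of the upper bounds}

\subsection{Proof of Proposition \ref{prop:cf}}

By \eqref{size}, both ratios $\hat\vp/\vp$ and $\vp/\hat\vp$ are bounded. It therefore suffices to bound $\|\hat\vp(t)/\vp(t)-1\|_{\mathbb L_2}$ for $0<t\le T_*$. Put $\sigma=\rho_1+a\ge2$. In this proof, the constants $c$ and $C$ do not depend on $\Lambda$ and $Q$.

\medskip
\noindent\emph{Step 1: short lags.} We show that for $d=l-j<Q$,
\begin{equation}\label{short}
\big\|\hat r(j,l)/r(j,l)-1\big\|_{\mathbb L_2}^2\le C\,d\,l^{2\sigma}/n .
\end{equation}
For $u\in[0,h_0]$ we have $|\psi(0,u)|\ge1/4$ and $|\mu(u)|\le C$. On the event $|\hat\psi_0(0,u)|<1/8$, we thus have $|\hat\psi_0(0,u)-\psi(0,u)|>1/8$. It follows that, in all cases,
\[
\Big|\frac{\hat\mu(u)}{\hat\psi_0(0,u)}\one_{\{|\hat\psi_0(0,u)|\ge1/8\}}-\frac{\mu(u)}{\psi(0,u)}\Big|
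\le8|\hat\mu(u)-\mu(u)|+C|\hat\psi_0(0,u)-\psi(0,u)| .
\]
Since $\E A^2\le4L$, this gives $\E|\hat\ell-\ell|^2\le C/n$.

For $j\le k<l$, introduce the relative errors
\[
z=\frac{\hat\psi_0(h,0)}{\psi(h,0)}-1,\qquad
x_k=\frac{\hat\psi_0(h,kh)}{\psi(h,kh)}-1,\qquad
y_k=\frac{\hat\psi_0(0,kh)}{\psi(0,kh)}-1,
\]
and set
\[
R=d^2|\hat\ell-\ell|^2+d^2|z|^2+\Big|\sum_k(x_k-y_k)\Big|^2+\sum_k\big(|x_k|^2+|y_k|^2\big).
\]
Suppose that $R\le1/400$. By \eqref{chain} and by \eqref{step} with lag one,
\[
\frac{\tilde r(j,l)}{r(j,l)}=e^{d(\hat\ell-\ell)}(1+z)^{-d}\prod_k\frac{1+x_k}{1+y_k}.
\]
As $|\log(1+x)-x|\le|x|^2$ for $|x|\le1/2$, this ratio equals $e^w$ with $|w|\le5\sqrt R\le1/4$. Hence it differs from $1$ by at most $10\sqrt R$. For any value of $R$, we therefore have
\[
|\tilde r(j,l)/r(j,l)-1|\wedge1\le20\sqrt R .
\]
By Lemma~\ref{lem:clip}(i), it remains to bound $\E R$.

The first two terms of $R$ have expectation at most $Cd^2/n$. By \eqref{psi}, both $|\psi(h,kh)|$ and $|\psi(0,kh)|$ are at least $c\,l^{-\sigma}$. So the last term has expectation at most $Cdl^{2\sigma}/n$. The third term obeys the same bound. This is clear if $d=1$. If $d\ge2$, then $h\ge h_0/2$ and $\sum_{k\in\Z}|\psi(0,kh)|\le C$. We can then apply Lemma~\ref{lem:lattice}, with the lattice $\{0\}\times h\Z$, to $\sum x_k$ and to $\sum y_k$. Since $d\le l$, this proves \eqref{short}.

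If $b\ge3/2$, then $Q=\infty$ and $\kappa=2\sigma+1$. The proposition follows from \eqref{short} with $j=0$ and $l=K\le C\jp t$, even with $\delta=0$.

\medskip
\noindent\emph{Step 2: long lags.} Let $1<b<3/2$, so that $\kappa=2(\sigma+b-1)$. Take $\Lambda$ large enough that $\eta=\log2/\log\Lambda\le\min(\delta,b-1)$. Put $\nu=b-1-\eta/2>0$ and
\[
\mathcal E(l,d)=n^{-1/2}\,l^\sigma d^{\,b-1}(K_*/d)^{\eta/2}=n^{-1/2}K_*^{\eta/2}\,l^\sigma d^{\,\nu}.
\]
We prove by induction on $d$ that, for suitable $\Lambda$, $Q$ and $\Gamma$,
\begin{equation}\label{ind}
\big\|\hat r(j,l)/r(j,l)-1\big\|_{\mathbb L_2}\le\Gamma\,\mathcal E(l,d).
\end{equation}
For $d<Q$ this follows from \eqref{short} if $\Gamma\ge C\sqrt Q$.

Let $d\ge Q$, and fix a piece $[j',l']$. Write $w_{xy}=((y-x)h,xh)$. We use the identity $r(j',l')=r(j',x)r(x,y)r(y,l')$, and apply \eqref{step} to $r(x,y)$. This gives
\begin{equation}\label{split}
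\frac{\check r(j',l')}{r(j',l')}-1
=\frac1{W^2}\sum_{x,y}(\omega_{xy}-1)
+\frac1{W^2}\sum_{x,y}\omega_{xy}\,\frac{\hat\psi_{p(d)}(w_{xy})-\psi(w_{xy})}{\psi(w_{xy})},
\end{equation}
where
\[
\omega_{xy}=\frac{\hat r(j',x)}{r(j',x)}\cdot\frac{\hat r(y,l')}{r(y,l')}\cdot\frac{\hat r(0,y-x)}{r(0,y-x)}\cdot
\frac{\psi((y-x)h,0)}{\bar\psi((y-x)h,0)}\cdot\frac{\psi(0,xh)}{\bar\psi(0,xh)} .
\]
Each of the five factors is bounded by $2L^4$. We estimate their distances from $1$ in $\mathbb L_2$.
\begin{itemize}
\item By \eqref{lags} and the induction hypothesis, the first two are within $\Gamma Q^{-\nu}\mathcal E(l,d)$.
\item For the same reason, the third is within $\Gamma\mathcal E(d/\Lambda,d/\Lambda)\le\Gamma\Lambda^{-\sigma}\mathcal E(l,d)$.
\item By Lemma~\ref{lem:clip}(i), the last two are within $C(d^{\rho_1+b}+l^\sigma)/\sqrt n$. This is at most $C\mathcal E(l,d)$, since $d^{\rho_1+1}\le l^\sigma$ and $d\le K_*$.
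\end{itemize}
Thus the first sum in \eqref{split} has $\mathbb L_2$-norm at most $C(\Gamma Q^{-\nu}+\Gamma\Lambda^{-\sigma}+1)\mathcal E(l,d)$.

Consider the second sum. An estimator with lag $d'$ uses only the blocks $I_0,\dots,I_{p(d')}$. Since $p(d)\ge1$, it follows from \eqref{lags} that the weights $\omega_{xy}$ are independent of the block $I_{p(d)}$. This block has at least $n(d/K_*)^\eta/32$ elements. The points $w_{xy}$ are distinct elements of $h\Z^2$, and $|\psi(w_{xy})|\ge c\,l^{-\sigma}d^{-b}$. Moreover, by the Cauchy--Schwarz inequality and $b>1$,
\[
\sum_{w\in h\Z^2}|\psi(w)|\le C\sum_{k\in\Z}\jp k^{-b}\sum_{k'\in\Z}\jp{k+k'}^{-1}\jp{k'}^{-1}\le C .
\]
Apply Lemma~\ref{lem:lattice} conditionally on the weights. As $W\ge d/(2Q)$, the $\mathbb L_2$-norm of the second sum is at most
\[
C\,|I_{p(d)}|^{-1/2}\,W^{-1}l^\sigma d^{\,b}\le CQ\,\mathcal E(l,d).
\]

Multiplying over the $\Lambda$ pieces and using both parts of Lemma~\ref{lem:clip}, we obtain
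\[
\big\|\hat r(j,l)/r(j,l)-1\big\|_{\mathbb L_2}\le C_1\Lambda\big(\Gamma Q^{-\nu}+\Gamma\Lambda^{-\sigma}+Q\big)\mathcal E(l,d),
\]
where $C_1$ does not depend on $\Lambda$, $Q$ or $\Gamma$. Since $\sigma\ge2$, we can choose $\Lambda$ such that $C_1\Lambda^{1-\sigma}\le1/3$. Next we choose $Q\ge8\Lambda$ such that $C_1\Lambda Q^{-\nu}\le1/3$. Finally we take $\Gamma\ge\max(3C_1\Lambda Q,\,C\sqrt Q)$. This proves \eqref{ind}.

It remains to take $j=0$ and $l=d=K$ in \eqref{ind}, and to note that
\[
\mathcal E(K,K)^2=n^{-1}K_*^\eta K^{\kappa-\eta}\le C\big(\jp t^\kappa/n\big)^{1-\eta/\kappa},\qquad \eta/\kappa\le\delta .
\]

\subsection{Proof of Theorem \ref{th:noise}(i), Theorem \ref{th:upper} and Proposition \ref{prop:known}(i)}

We use the elementary bound
\begin{equation}\label{int}
\int\jp t^{-u}\min(1,\jp t/S)^{v}\,dt\le C_{u,v}\,S^{1-u},\qquad v>u-1>0,\quad S\ge1 .
\end{equation}
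Theorem~\ref{th:noise}(i) follows from Plancherel's identity, Proposition~\ref{prop:cf}, and \eqref{int} with $S=T_*$, $u=2\rho_1$ and $v=(1-\delta)\kappa\ge\kappa-1/2$.

For Theorem~\ref{th:upper}, put $S=n^{1/D}$ and $v=(1-\delta)D=D-1/2>2s$. Since $\kappa\le D$, Proposition~\ref{prop:cf} gives
\begin{equation}\label{rel}
\E|\vp(t)/\hat\vp(t)-1|^2\le C\min(1,\jp t/S)^v .
\end{equation}
Note that $S^{-s}\le v_n\vee n^{-s/\kappa}$. We decompose the error as
\begin{equation}\label{dec}
\F(\hat f-f)=-\vp_X\one_{\{|t|>T\}}+\frac{\hat\vp_Y-\vp_{Y_1}}{\hat\vp}\one_{\{|t|\le T\}}+\vp_X\Big(\frac{\vp}{\hat\vp}-1\Big)\one_{\{|t|\le T\}} .
\end{equation}

In settings (a) and (b), the first term has squared $L_2$-norm at most $CT^{-2s}=Cv_n^2$. By \eqref{size}, the second has expected squared norm at most $CT^{2\rho_1+1}/n=Cv_n^2$. By \eqref{rel}, the third has expected squared norm at most
\[
C\int|\vp_X(t)|^2\min(1,\jp t/S)^v\,dt\le CS^{-2s}.
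\]
Here we used $\min(1,\jp t/S)^v\le(\jp t/S)^{2\alpha}$ in (a), and \eqref{int} with $u=2\beta$ in (b).

In setting (c), we bound the inverse Fourier transforms of the first and third terms by their $L_1$-norms. The first is at most $CT^{1-\beta}=Cv_n$. By \eqref{rel} and \eqref{int}, the expectation of the third is at most
\[
C\int\jp t^{-\beta}\min(1,\jp t/S)^{v/2}\,dt\le CS^{-s}.
\]
For the second term we condition on $\hat\vp$ and apply Lemma~\ref{lem:sup} with $w=1/\hat\vp$. This is allowed because the density of $Y_1$ is bounded by $\|f\|_\infty\le C$. The resulting bound is $C(T^{2\rho_1+1}\log n/n)^{1/2}=Cv_n$. This proves Theorem~\ref{th:upper}.

If $\hat\vp$ is replaced by $\vp$, the third term in \eqref{dec} vanishes. This gives Proposition~\ref{prop:known}(i).

\section{Proofs of the lower bounds}

We use the densities $q_N$ and $p_{\gamma,N}$ of Lemma~\ref{lem:base}. Throughout this section $N=2m+2$, $q=q_N$, and $f_k$ is the density $p_{\rho_k,4}$ shifted to have mean zero. Then $c\jp x^{-4}\le f_k(x)\le C\jp x^{-4}$, and the derivatives of $\F f_k$ of order at most two are bounded by $C\jp t^{-\rho_k}$. Equal exponents give equal densities. The constants in this section do not depend on $L$, so all the hypotheses below belong to the required classes once $L$ is large enough.

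\subsection{Proof of Theorem \ref{th:noise}(ii) and Theorem \ref{th:lower}}

\emph{Step 1: the two hypotheses.} Let $T=R_0\,\bar n^{1/\kappa}$, where $R_0\ge8$ is a large constant. The first hypothesis consists of the noise densities $f_k$ and of the target
\[
f=p_{\beta,N}\quad\text{for the class }\cO_\beta,\qquad
f(x)=q(x)\big(1+\tfrac12T^{-\alpha}\cos Tx\big)\quad\text{for the class }\cS_\alpha .
\]
In the second case,
\begin{equation}\label{side}
\F f(t)=\F q(t)+\tfrac14T^{-\alpha}\big(\F q(t-T)+\F q(t+T)\big).
\end{equation}
Hence $f$ is a density with bounded Sobolev norm, and $\F f$ is supported in $E=\{-T,0,T\}+[-1,1]$. In both cases $c\jp x^{-N}\le f(x)\le C\jp x^{-N}$.

Fix an odd $C^\infty$ function $G$ such that
\begin{equation}\label{G}
G(u+1)=G(u)+1\ \text{ for all }u,\qquad G=0\ \text{ on }[-1/4,1/4].
\end{equation}
For example, integrate from $0$ a smooth, even, $1$-periodic function of mean one that vanishes on $[-1/4,1/4]$. Put $g(t)=\theta G(t/T)$, where $\theta\in(0,1)$ is a small constant. The second hypothesis $(f^*,f_1^*,\dots,f_m^*)$ transfers the factor $e^{ig}$ from the signal to the noise:
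\[
\F f^*=e^{-ig}\,\F f,\qquad\F f_k^*=e^{ig}\,\F f_k .
\]
By Lemma~\ref{lem:transfer}, we can fix $\theta$, independently of $T$, so that these are probability densities. They have the same means and second moments as before, and their characteristic functions have the same moduli. So they belong to the same classes. If the $f_k$ are all equal, so are the $f_k^*$.

\medskip
\noindent\emph{Step 2: separation.} We have $g=\theta$ on $[3T/4,5T/4]$. Plancherel's identity, together with \eqref{side} in setting (a), gives
\begin{equation}\label{sep}
\|f_1^*-f_1\|_2^2\ge cT^{1-2\rho_1},\qquad \|f^*-f\|\ge cT^{-s}
\end{equation}
in settings (a) and (b). The second inequality also holds in (c). Indeed, take a nonzero smooth $\zeta\ge0$ supported in $[3/4,5/4]$. Then
\[
\|\F\zeta\|_1\,\|f^*-f\|_\infty\ge\Big|\int\zeta(t/T)\,\F(f^*-f)(t)\,dt\Big|
=c\,T^{1-\beta}\Big|\int\zeta(u)\,(T^{-1}-iu)^{-\beta}du\Big| .
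\]
The last integral has a nonzero limit as $T\to\infty$, so it suffices to take $R_0$ large.

\medskip
\noindent\emph{Step 3: the joint characteristic functions.} Let $P$ and $P^*$ be the laws of $(Y_1,\dots,Y_m)$ under the two hypotheses. For $(t_1,\dots,t_m)\in\R^m$ put $t_0=-(t_1+\dots+t_m)$. The characteristic function of $P$ is $\Psi=\F f(-t_0)\prod_{k\ge1}\F f_k(t_k)$. Since $g$ is odd, that of $P^*$ is $\Psi e^{i\Theta}$, where
\[
\Theta=g(t_0)+g(t_1)+\dots+g(t_m).
\]
Let $\Delta=\Psi(e^{i\Theta}-1)$. Put $w(t)=\jp t^{-\beta}$ for the class $\cO_\beta$ and $w=\one_E$ for the class $\cS_\alpha$. The derivatives of $\F f$ of order at most $2m$ are bounded by $Cw$. The derivatives of $e^{i\Theta}$ of order between $1$ and $2m$ are bounded by $C/T$. Hence, for $\gamma\in\{0,2\}^m$,
\begin{equation}\label{deriv}
|\partial^\gamma\Delta|\le C\big(\min(1,|\Theta|)+T^{-1}\big)\,w(t_0)\prod_{k=1}^m\jp{t_k}^{-\rho_k}.
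\end{equation}

For the class $\cO_\beta$, let $\tau_1\ge\tau_2\ge\cdots$ be the ordered values of $|t_0|,\dots,|t_m|$. For the class $\cS_\alpha$, let them be the ordered values of $|t_1|,\dots,|t_m|$, with $\tau_3=0$ if $m=2$. We claim that, wherever $w(t_0)\ne0$,
\begin{equation}\label{claim}
|\Theta|\le C\jp{\tau_3}/T,\qquad\text{and}\qquad\Theta=0\text{ in a neighbourhood of the point if }\tau_2<T/(8m).
\end{equation}
Let $t'$ and $t''$ be the frequencies with absolute values $\tau_1$ and $\tau_2$. We use that $g$ is odd, is Lipschitz with constant $C/T$, and vanishes on $[-T/4,T/4]$.

For the class $\cO_\beta$, the frequencies sum to zero, so $|t'+t''|\le m\tau_3$. Hence $|g(t')+g(t'')|\le C\tau_3/T$, and each remaining term of $\Theta$ satisfies the same bound. If $\tau_2<T/(8m)$, then $\tau_1\le m\tau_2<T/4$ and all the terms vanish.

For the class $\cS_\alpha$, write $t_0=jT+u$ with $j\in\{-1,0,1\}$ and $|u|\le1$. By \eqref{G},
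\[
g(t_0)+g(t')=j\theta+g(t')=g(t'+jT).
\]
Since $|t'+jT+t''|\le1+m\tau_3$, the first part of \eqref{claim} follows as before. If $\tau_2<T/(8m)$, then $|t'+jT|\le1+m\tau_2<T/4$, and again all the terms vanish. These inequalities, and $|u|<T/4$, are strict and so persist in a neighbourhood. This proves \eqref{claim}.

\medskip
\noindent\emph{Step 4: the distance between $P$ and $P^*$.} The product of powers in \eqref{deriv} is largest when the smallest exponents are assigned to the largest frequencies. The two smallest exponents are $\rho_1$ and $a$, the third is $b$, and all are at least $1$. Thus \eqref{deriv} and \eqref{claim} yield
\[
|\partial^\gamma\Delta|^2\le C\,\jp{\tau_2}^{-2\rho_1-2a}\,\one_{\{\tau_2\ge T/(8m)\}}\cdot\min(1,\jp{\tau_3}/T)^2\jp{\tau_3}^{-2b}\cdot\prod_{j\ge4}\jp{\tau_j}^{-2}.
\]
For the class $\cS_\alpha$ there is an additional factor $\one_E(t_0)$, and if $m=2$ the middle factor is to be read as $T^{-2}$.

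Split $\R^m$ according to the ordering of the frequencies. Any $m$ of the variables $t_0,\dots,t_m$ form a system of coordinates with unit Jacobian. On each part we integrate over all of them except $t'$. The first factor contributes $CT^{1-2\rho_1-2a}$. The last product and $\one_E$ contribute constants. The middle factor contributes
\[
\int\min(1,\jp u/T)^2\jp u^{-2b}du\le C\begin{cases}T^{-2},&b>3/2,\\T^{-2}\log T,&b=3/2,\\T^{1-2b},&b<3/2.\end{cases}
\]
By Lemma~\ref{lem:chi}, we get $\chi^2(P^*,P)\le CT^{-\kappa}$, with an extra factor $\log T$ if $b=3/2$. For large $R_0$ this gives $n\chi^2(P^*,P)\le1/2$.

The Kullback--Leibler divergence between the laws of the two samples is then at most $1/2$. By Pinsker's inequality, their total variation distance is at most $1/2$. Hence every estimator errs, under one of the hypotheses and with probability at least $1/4$, by at least half of the distance in \eqref{sep}. This proves Theorem~\ref{th:noise}(ii) and the bound $\bar n^{-s/\kappa}$ in Theorem~\ref{th:lower}.

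The bound $v_n$ in Theorem~\ref{th:lower} follows from Proposition~\ref{prop:known}(ii), except in setting (a) with $\alpha<1/2$. In that case $2\alpha+2\rho_1+1<\kappa$, so that $v_n\le C\bar n^{-s/\kappa}$ and there is nothing more to prove.

\subsection{Proof of Proposition \ref{prop:known}(ii)}

We use the following consequence of \cite[Theorem 2.5]{Tsy}. Let $M\ge2$, and let $f^{(0)},\dots,f^{(M)}$ be at pairwise distances at least $2u$. Assume that the corresponding laws of one observation satisfy $n\chi^2(P_j,P_0)\le(\log M)/10$. Then every estimator errs by at least $u$, with probability at least $1/10$, under one of the hypotheses.

The noise densities are now the $f_k$ under all hypotheses. Let $f^{(0)}=q$ in setting (a), and $f^{(0)}=p_{\beta,N}$ otherwise. Suppose that $f^{(j)}\le C\jp x^{-N}$ and that $\delta_j=\F(f^{(j)}-f^{(0)})$ is supported in $\{|t|\ge T\}$. If $|t_0|\ge T$, then $|t_k|\ge T/m$ for some $k\ge1$. Using $t_0$ as a coordinate in place of this $t_k$, we get from Lemma~\ref{lem:chi} that
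\begin{equation}\label{chiknown}
\chi^2(P_j,P_0)\le CT^{-2\rho_1}\sum_{l=0}^{2m}\|\delta_j^{(l)}\|_2^2 .
\end{equation}
Below, $\lambda>0$ is a small constant.

\medskip
\noindent\emph{Settings (a) and (b).} Here $s\ge1/2$. Let $T=8\lceil n^{1/(2s+2\rho_1+1)}\rceil$, and consider the functions
\[
f^{(0)}(x)+\lambda T^{-s-1/2}q(x)\sum_{k=T}^{2T-1}\omega_k\cos(3kx),\qquad\omega\in\{0,1\}^T .
\]
The perturbation is at most $\lambda q\le f^{(0)}/2$ in absolute value. The Fourier transforms of its $T$ terms have disjoint supports in $\{2T\le|t|\le6T\}$, and are bounded by $\lambda T^{-s-1/2}$. These functions are therefore densities in the required class.

By the Varshamov--Gilbert lemma \cite[Lemma 2.9]{Tsy}, there are $M+1$ vectors $\omega$, including zero, at pairwise Hamming distances at least $T/8$, with $M\ge2^{T/8}$. By orthogonality, the corresponding densities are at $L_2$-distances at least $c\lambda T^{-s}\ge c\lambda v_n$. By \eqref{chiknown},
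\[
n\chi^2(P_j,P_0)\le C\lambda^2nT^{-2s-2\rho_1}\le C\lambda^2T\le(\log M)/10 .
\]

\medskip
\noindent\emph{Setting (c).} Take a real Schwartz function $H$ with $H(0)=1$ and with $\F H$ supported in $\{1\le|t|\le2\}$. Choose $R_1\ge1$ such that $|H(x)|\le1/2$ for $|x|\ge R_1$. Let $T=2R_1(n/\log n)^{1/(2s+2\rho_1+1)}$ and $M=\lfloor T/R_1\rfloor$, and set
\[
f^{(j)}(x)=f^{(0)}(x)+\lambda T^{1-\beta}H\big(T(x-x_j)\big),\qquad x_j=jR_1/T\in[0,1],\quad 1\le j\le M .
\]
The perturbation is bounded by $C\lambda\jp x^{-N}\le f^{(0)}/2$. Its Fourier transform is $\delta_j(t)=\lambda T^{-\beta}e^{itx_j}\F H(t/T)$. This function is supported in $\{T\le|t|\le2T\}$, and its derivatives of order at most $2m$ are bounded by $C\lambda T^{-\beta}$. Thus $f^{(j)}$ is a density in $\cO_\beta$.

Evaluation at the points $x_j$ shows that the pairwise uniform distances are at least $\lambda T^{1-\beta}/2\ge c\lambda v_n$. Finally, \eqref{chiknown} gives
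\[
n\chi^2(P_j,P_0)\le C\lambda^2nT^{1-2\beta-2\rho_1}\le C\lambda^2\log n\le(\log M)/10 .
\]

\section{Lemmas}

\subsection{Lemmas for the upper bounds}

\begin{lemma}\label{lem:clip}\leavevmode
\begin{itemize}
\item[(i)] If $\hat z$ is the clipped version of an estimate $\tilde z$ of $z$, then $|\hat z/z|$ and $|z/\hat z|$ are at most $2L^4$, and
\[
|\hat z/z-1|+|z/\hat z-1|\le C\big(|\tilde z/z-1|\wedge1\big).
\]
\item[(ii)] For any complex numbers $z_k$, we have $|\prod_kz_k-1|\wedge1\le2\sum_k|z_k-1|$.
\end{itemize}
\end{lemma}

\begin{proof}
The bound $2L^4$ holds by definition. It implies the inequality in (i) when $|\tilde z/z-1|>1/2$. Otherwise $\hat z=\tilde z$ and $|z/\hat z-1|\le2|\tilde z/z-1|$. For (ii), let $u=\sum|z_k-1|$. We may assume that $u\le1/2$, and then $|\prod z_k-1|\le e^u-1\le2u$.
\end{proof}

\begin{lemma}\label{lem:lattice}
Let $\hat\psi$ be the empirical characteristic function of $n'$ independent copies of a vector $Z\in\R^2$ with characteristic function $\psi$. Let $\mathcal G$ be a discrete subgroup of $\R^2$, and let $S$ be a finite subset of a translate of $\mathcal G$. Then, for any complex numbers $c_w$,
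\[
\E\Big|\sum_{w\in S}c_w\big(\hat\psi(w)-\psi(w)\big)\Big|^2\le\frac1{n'}\sum_{w\in S}|c_w|^2\sum_{u\in\mathcal G}|\psi(u)| .
\]
\end{lemma}

\begin{proof}
The left side, multiplied by $n'$, is at most
\[
\E\Big|\sum_wc_we^{iw\cdot Z}\Big|^2=\sum_{w,w'}c_w\overline{c_{w'}}\,\psi(w-w').
\]
Now use $|c_wc_{w'}|\le(|c_w|^2+|c_{w'}|^2)/2$ and $w-w'\in\mathcal G$.
\end{proof}

\begin{lemma}\label{lem:sup}
Let $Z_1,\dots,Z_{n'}$, with $n/2\le n'\le n$, be i.i.d.\ with a density bounded by $C$. Let $1\le T\le n/\log n$, and let $\mathcal K(x)=\int_{-T}^Te^{-itx}w(t)\,dt$, where $w(-t)=\overline{w(t)}$ and $|w|\le CT^{\rho_1}$ on $[-T,T]$. Then the process $S(x)=\frac1{n'}\sum_j\big(\mathcal K(x-Z_j)-\E\mathcal K(x-Z_j)\big)$ satisfies
\[
\E\|S\|_\infty\le C\big(T^{2\rho_1+1}\log n/n\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
We use Rosenthal's inequality in the form that follows from \cite[Theorem 4.1]{Pin}. For independent centered variables $\zeta_j$ and $p\ge2$,
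\[
\E\Big|\sum\zeta_j\Big|^p\le C^p\Big\{\Big(p\sum\E\zeta_j^2\Big)^{p/2}+p^p\sum\E|\zeta_j|^p\Big\},
\]
where $C$ is an absolute constant. The function $x\mapsto\E\mathcal K^2(x-Z_1)$ is bounded by $C\|\mathcal K\|_2^2$ and has integral $\|\mathcal K\|_2^2$. Integrating the inequality in $x$, we get
\[
\E\|S\|_p\le C\big(\sqrt{p/n}\,\|\mathcal K\|_2+p\,n^{1/p-1}\|\mathcal K\|_p\big).
\]
Here $\|\mathcal K\|_2\le CT^{\rho_1+1/2}$ and $\|\mathcal K\|_p\le\|\mathcal K\|_2\vee\|\mathcal K\|_\infty\le CT^{\rho_1+1}$.

Let $k$ be a Schwartz function with $\F k=1$ on $[-1,1]$. Since $\F S$ is supported in $[-T,T]$, we have $S=S*Tk(T\,\cdot)$. H\"older's inequality then gives $\|S\|_\infty\le CT^{1/p}\|S\|_p$. Take $p=\log n$ and use $T\le n/\log n$.
\end{proof}

\subsection{Lemmas for the lower bounds}

\begin{lemma}\label{lem:base}
Let $N\ge4$ be even and let $\gamma\ge1$. There are densities $q_N$ and $p_{\gamma,N}$, both lying between $c\jp x^{-N}$ and $C\jp x^{-N}$, with the following properties.
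\begin{itemize}
\item[(i)] $\F q_N$ is supported in $[-1,1]$ and has bounded derivatives up to order $N-2$.
\item[(ii)] $|\F p_{\gamma,N}(t)|\ge\jp t^{-\gamma}/2$, and the derivatives of $\F p_{\gamma,N}$ of order $0,\dots,N-2$ are bounded by $C\jp t^{-\gamma}$.
\item[(iii)] For $|t|\ge1$, $\F p_{\gamma,N}(t)$ is a constant multiple of $(1-it)^{-\gamma}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $q_N(x)$ be proportional to $\int_{x-1}^{x+1}(\sin(y/N)/y)^N\,dy$. This function is continuous and positive. It is of order $\jp x^{-N}$, because $\int_{x-1}^{x+1}\sin^N(y/N)\,dy$ is bounded away from zero. The Fourier transform of $\sin(y/N)/y$ is supported in $[-1/N,1/N]$, and $q_N$ has $N-2$ finite moments. This gives (i).

Let $\epsilon=2^{-\gamma/2}/4$. Let $p_{\gamma,N}$ be the mixture of $q_N$, with weight $\epsilon$, and of the Gamma density of shape $\gamma$. The latter is bounded and decays exponentially, and
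\[
\F p_{\gamma,N}(t)=(1-\epsilon)(1-it)^{-\gamma}+\epsilon\,\F q_N(t).
\]
Since $\epsilon\le\jp t^{-\gamma}/4$ on $[-1,1]$, properties (ii) and (iii) follow.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $G$ be an odd $C^\infty$ function satisfying \eqref{G}. Let $N\ge4$, and let $f$ be a density with $c_0\jp x^{-N}\le f(x)\le C_0\jp x^{-N}$. There is $\theta_0>0$, depending only on $G,N,c_0,C_0$, with the following property. For all $|\theta|\le\theta_0$ and $T\ge1$, the function $e^{i\theta G(t/T)}\F f(t)$ is the characteristic function of a density $f^*\le C\jp x^{-N}$, which has the same mean and second moment as $f$.
\end{lemma}

\begin{proof}
Let $|\theta|\le1$. The function $e^{i\theta(G(u)-u)}$ is smooth and $1$-periodic. Its Fourier coefficients $c_j$ are real, since the exponent is odd. The function $e^{i\theta(G(u)-u)}-1$ and its first $N+2$ derivatives are bounded by $C|\theta|$. Hence
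\[
|c_j-\one_{\{j=0\}}|\le C|\theta|\jp j^{-N-2}.
\]
With $x_j=(\theta+2\pi j)/T$, we have $e^{i\theta G(t/T)}=\sum_jc_je^{itx_j}$. So the real function $f^*(x)=\sum_jc_jf(x-x_j)$ has the required Fourier transform.

The inequality $\jp x\le\sqrt2\,\jp{x-y}\jp y$ gives $f(x-x_j)\le C\jp j^N\jp x^{-N}$ and $f(x-x_0)\ge c\jp x^{-N}$. Therefore
\[
|f^*(x)-f(x-x_0)|\le C|\theta|\jp x^{-N}\le f(x-x_0)/2
\]
when $|\theta|$ is small. Thus $0\le f^*\le C\jp x^{-N}$. The transforms $\F f^*$ and $\F f$ coincide near zero, so the moments of order $0$, $1$ and $2$ agree.
\end{proof}

\begin{lemma}\label{lem:chi}
Let $P$ and $P^*$ be the laws of $(Y_1,\dots,Y_m)$ under two choices of densities in \eqref{model}, both with $\E X^{2m}<\infty$ and $\E\xi_k^2<\infty$. Let $\Delta$ be the difference of their characteristic functions. Suppose that under $P$ we have $f\ge c$ on $[-1,1]$ and $f_k(x)\ge c\jp x^{-4}$. Then
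\[
\chi^2(P^*,P)\le C\sum_{\gamma\in\{0,2\}^m}\int_{\R^m}|\partial^\gamma\Delta|^2 .
\]
\end{lemma}

\begin{proof}
Let $p$ and $p^*$ be the two joint densities. We have
\[
p(y)\ge\int_{-1}^1f(x)\prod_kf_k(y_k-x)\,dx\ge c\prod_k(1+y_k^4)^{-1}.
\]
Consequently,
\[
\chi^2(P^*,P)=\int\frac{(p^*-p)^2}{p}\le C\sum_{\gamma\in\{0,2\}^m}\int\big|y^\gamma(p^*-p)(y)\big|^2dy .
\]
By the moment assumptions, $y^\gamma(p^*-p)$ is integrable, and its Fourier transform is $\pm\partial^\gamma\Delta$. Plancherel's identity completes the proof.
\end{proof}

\end{document}
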